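\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\DH}{\mathcal{DH}_{\mathrm{red}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CP}{\mathcal C(\mathcal P)}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Hall algebras of complexes in arbitrary global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

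\begin{document}

\begin{abstract}
We extend Bridgeland's Hall algebra construction of quantum groups from path algebras to quivers with relations, and to exceptional collections over algebras of any finite global dimension. The quantum group is replaced by a quantized generalized intersection matrix algebra. We determine when the resulting map is injective and, after extending the ground field, when it is surjective.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $A$ be a finite-dimensional algebra of finite global dimension over $k=\F_q$, and put $t=\sqrt q$. Bridgeland \cite{Br} attached to $A$ an algebra $\DH(A)$, built from the Hall algebra of $\Z_2$-graded complexes of projective modules. For the path algebra of an acyclic quiver, with derived Kac--Moody algebra $\mathfrak g$, he constructed an embedding
\[R\colon \U_t(\mathfrak g)\lra \DH(kQ),\]
and showed that it is onto exactly when $Q$ is Dynkin. He singled out global dimension at least two as perhaps the most interesting direction in which to generalize.

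The hereditary case is now well understood. There the construction gives a Drinfeld double \cite{Ya,LP}, and a variant for quivers with involution realizes quasi-split $\imath$quantum groups \cite{LW}. Tilting invariance \cite{Go} carries the theory over to tilted algebras. Much less is known in general. Geng and Peng \cite{GP} embedded the twisted Hall algebra of $A$-modules when the global dimension is at most two. Chen and Zhang \cite{CZ} showed that the same map is multiplicative on a pair of modules exactly when their groups $\Ext^{\geq3}$ vanish. These results concern only the positive half. For Lie algebras, root categories of global dimension two have been related to elliptic Lie algebras \cite{LiP} and to Slodowy's generalized intersection matrix (GIM) algebras \cite{Sl,Fu}.

The new feature in higher global dimension is that a class in $\Ext^2(S_i,S_j)$ gives an extension of $S_i$ by the shift of $S_j$. The generators $E_i$ and $F_j$ therefore cease to commute. We shall see that they satisfy a Serre relation instead.

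\subsection{Main result}
Let $X=(X_1,\dots,X_n)$ be an exceptional collection in $\Db(A)$. In Section \ref{gim} we define an algebra $\U_t(X)$ by generators $E_i,F_i,K_i^{\pm1}$ and explicit relations, which depend only on the numbers
\[h^l_{ij}=\dim_k\Hom(X_i,X_j[l]).\]
The basic example is the collection of simple modules of an acyclic quiver with relations. We then write $\U_t(A)$. If there are no relations, this algebra is $\U_t(\mathfrak g)$.

Call $A$ \emph{derived Dynkin} if it is derived equivalent to the path algebra of a disjoint union of simply-laced Dynkin quivers.

\begin{thm}\label{first}
Let $A=kQ/I$, where $Q$ is a finite acyclic quiver and $I$ is any admissible ideal. There is a homomorphism
\[R\colon\U_t(A)\lra\DH(A),\]
equal to Bridgeland's map when $I=0$, with the following properties.
\begin{itemize}
\item[(a)] $R$ is injective if and only if $I=0$.
\item[(b)] If $A$ is derived Dynkin then $R$ is surjective. If it is not, the corresponding map for $A\otimes_kk'$ fails to be surjective for every proper finite extension $k'$ of $k$.
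\end{itemize}
\end{thm}

This is a case of a general theorem. The spaces $\Hom^\bullet(X_i,X_j)$ carry a minimal $A_\infty$-structure. We say that $X$ has \emph{trivial products} if all its operations $m_s$, $s\geq2$, vanish on morphisms between distinct objects.

\begin{thm}\label{second}
For every exceptional collection $X$ in $\Db(A)$ there is a homomorphism $R\colon\U_t(X)\to\DH(A)$, given by \eqref{defR} below.
\begin{itemize}
\item[(a)] $R$ is injective if and only if $X$ has trivial products.
\item[(b)] If $X$ is full, then the statement of Theorem \ref{first}(b) holds.
\item[(c)] If $X$ is full, then $R$ is an isomorphism if and only if $X$ has trivial products and $A$ is derived Dynkin.
\end{itemize}
\end{thm}

For instance, the indecomposable projective modules of $kQ/I$ give an embedding exactly when $\rad^2A=0$. Thus embeddings occur in every global dimension.

One would like a presentation of the image of $R$ in terms of the numbers $h^l_{ij}$ in all cases. None exists, and the relations of $\U_t(X)$ are the best possible ones. Indeed, every choice of these numbers is realized by a collection for which $R$ is injective (Lemma \ref{realize}). On the other hand, already for three vertices and global dimension two, the kernel detects whether an arbitrary projective variety has a $k$-point (Proposition \ref{points}). In general we describe the kernel as the radical of a form which counts acyclic complexes (Proposition \ref{radical}).

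The closest earlier result is that of Lu and Wang \cite{LW}. Apart from a twist, $\U_t(X)$ is a central reduction of one of their $\imath$quantum groups. The ``if'' half of Theorem \ref{second}(a) is an analogue of their embedding theorem, and we borrow their filtration argument to prove it.

\subsection{Assumptions}
Throughout, $A$ is finite-dimensional over $k$ and of finite global dimension. An \emph{exceptional collection} is a sequence in $\Db(A)$ with $\Hom^\bullet(X_i,X_i)=k$ and $\Hom^\bullet(X_j,X_i)=0$ for $j>i$. It is \emph{full} if it generates $\Db(A)$. The standard modules of a split quasi-hereditary algebra form a full exceptional collection. By \cite{DR}, Theorem \ref{second} therefore applies to every split algebra of global dimension at most two, even when its quiver has oriented cycles.

\subsection{Further directions}
Part (b) settles surjectivity whenever $A$ and $X$ are defined over a proper subfield of $k$. We do not know whether, over a prime field, $R$ can be surjective for an algebra which is not derived Dynkin. We also have no list of generators for $\ker R$, and we do not treat algebras without exceptional collections.

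\subsection*{Notation}
Hall algebras have complex coefficients. We write $\hat M$ for a class in the Grothendieck group $K(A)$, $\langle-,-\rangle$ for the Euler form, and $(-,-)$ for its symmetrization. The symbol $\qb{m}{r}$ is the symmetric quantum binomial coefficient at $t$.

\section{Background}

\subsection{Quantum GIM algebras}\label{gim}
For $i\neq j$ put
\begin{gather*}
o_{ij}=\sum_{l\text{ odd}}(h^l_{ij}+h^l_{ji}),\qquad e_{ij}=\sum_{l\text{ even}}(h^l_{ij}+h^l_{ji}),\\
\phi_{ij}=\sum_l(-1)^l(l-1)(h^l_{ji}-h^l_{ij}).
\end{gather*}
Let $a_{ij}=(\hat X_i,\hat X_j)$. Thus $a_{ii}=2$, and $a_{ij}=e_{ij}-o_{ij}$ for $i\neq j$. Write
\[S_{m,\phi}(x,y)=\sum_{r=0}^{m+1}(-1)^r\,t^{r\phi}\qb{m+1}{r}x^r\,y\,x^{m+1-r}.\]
The algebra $\U_t(X)$ is generated by $E_i$, $F_i$ and commuting invertible elements $K_i$, subject to
\begin{equation}\label{cartan}
K_iE_j=t^{a_{ij}}E_jK_i,\quad K_iF_j=t^{-a_{ij}}F_jK_i,\quad [E_i,F_i]=\frac{K_i-K_i^{-1}}{t-t^{-1}},
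\end{equation}
and, for $i\neq j$,
\begin{equation}\label{serre}
\begin{gathered}
S_{o_{ij},\phi_{ij}}(E_i,E_j)=S_{o_{ij},\phi_{ij}}(F_i,F_j)=0,\\
S_{e_{ij},-\phi_{ij}}(E_i,F_j)=S_{e_{ij},-\phi_{ij}}(F_i,E_j)=0.
\end{gathered}
\end{equation}
For the simple modules of a path algebra we have $e_{ij}=\phi_{ij}=0$, and we recover $\U_t(\mathfrak g)$. When $\phi_{ij}=e_{ij}o_{ij}=0$ these are relations of quantized GIM type, as in \cite[Section 12]{Ko}. Twisted Serre relations also occur in the $\Z$-graded Hall algebras of \cite{CY}.

As in Berman's work on GIM algebras \cite{Be}, it is convenient to double the index set. Let $\I=\{1,\dots,n\}\times\{\pm1\}$, with the involution $a\mapsto\bar a$ which changes the sign. Define an acyclic quiver $\Gamma$ with vertex set $\I$ as follows. For $i<j$ it has $o_{ij}$ arrows $(i,\epsilon)\to(j,\epsilon)$ and $e_{ij}$ arrows $(i,\epsilon)\to(j,-\epsilon)$.

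Put $B_{(i,1)}=E_i$ and $B_{(i,-1)}=F_i$. For $a=(i,\epsilon)$ and $b=(j,\epsilon')$, let $n_{ab}$ be the number of edges joining $a$ and $b$, and let $\phi_{ab}=\epsilon\epsilon'\phi_{ij}$, where $\phi_{ii}=0$. Then \eqref{serre} reads
\[S_{n_{ab},\phi_{ab}}(B_a,B_b)=0\qquad(b\neq a,\bar a).\]

\subsection{The Hall algebra of $\Gamma$}
Let $\ba=(a_1,\dots,a_r)$ be a word in $\I$. Take vectors $v_1,\dots,v_r$ with $v_u$ placed at the vertex $a_u$. Let $N_\ba$ be the space of representations of $\Gamma$ with this basis in which every arrow sends each $v_u$ into the span of the later vectors. In the twisted Hall algebra $\HH(\Gamma)$, with the conventions of \cite[Section 2]{Br}, put
\[s_\ba=\sum_{x\in N_\ba}[x].\]
This is a nonzero multiple of the product of the simple representations at $a_1,\dots,a_r$. The span of all the $s_\ba$ is the composition algebra.

\begin{thm}[Ringel \cite{Ri1}, Green \cite{Gr}]\label{RG}
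The composition algebra is presented by the simple representations and the relations $S_{n_{ab},0}=0$ for $a\neq b$. It equals $\HH(\Gamma)$ if and only if $\Gamma$ is a union of Dynkin quivers.
\end{thm}

Fix a set $W$ of words such that $(s_\ba)_{\ba\in W}$ is a basis of the composition algebra. Write $B_\ba=B_{a_1}\cdots B_{a_r}$.

\begin{lemma}\label{span}
The elements $K_1^{\mu_1}\cdots K_n^{\mu_n}B_\ba$, with $\mu\in\Z^n$ and $\ba\in W$, span $\U_t(X)$.
\end{lemma}

\begin{proof}
Multiply each $B_\ba$ by $t^{\frac12\sum_{u<v}\phi_{a_ua_v}}$. For a fixed prefix and suffix, the word containing $a^rba^{m+1-r}$ is rescaled by a constant times $t^{r\phi_{ab}}$. The rescaled words therefore satisfy the untwisted relations $S_{n_{ab},0}=0$ for $b\neq a,\bar a$. By \eqref{cartan}, they satisfy the relation for $b=\bar a$ modulo shorter words with coefficients in the $K_i^{\pm1}$. Now use Theorem \ref{RG} and induction on the length.
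\end{proof}

The next lemma is well known. The proof is a recursion of the kind used in \cite{Re}.

\begin{lemma}\label{proj}
If $\Pi$ is an indecomposable projective representation of a full subquiver of $\Gamma$, then $[\Pi]$ lies in the composition algebra.
\end{lemma}

\begin{proof}
Let $a$ be the vertex at which $\Pi$ is generated. Let $1_d$ be the sum of the elements $[x]/|\Aut x|$ over all classes of dimension vector $d$. It is a multiple of $s_\ba$, for a word $\ba$ ordered along the arrows. When $d_a=1$, let $g_d$ be the part of this sum over representations generated at $a$. The fibre at $a$ generates a unique subrepresentation, so in the untwisted Hall algebra
\[1_d=\sum_{e\leq d,\ e_a=1}1_{d-e}\diamond g_e.\]
By induction every $g_d$ lies in the composition algebra. For $d=\underline{\dim}\,\Pi$ the element $g_d$ is a nonzero multiple of $[\Pi]$.
\end{proof}

\section{Hall algebras of complexes}

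\subsection{Definitions}
We recall the construction of \cite[Section 3]{Br}. Let $\CP$ be the category of $\Z_2$-graded complexes $M=(M_1\rightleftarrows M_0)$ of finitely generated projective $A$-modules. We write $M^*$ for the shift, $\simeq$ for homotopy equivalence, and $\hat M=\hat M_0-\hat M_1$. Let $K_P$ be the complex with $M_1=M_0=P$, $d_1=1$ and $d_0=0$. Every acyclic complex has the form $K_P\oplus K_Q^*$ \cite[Lemma 3.2]{Br}.

Let $\HH(M,N)$ be the $\Z_2$-graded Hom complex. Write $Z^i(M,N)$ and $H^i(M,N)$ for its cocycles and cohomology, and $b^i$ and $h^i$ for the dimensions of its coboundaries and cohomology. A cocycle $s\in Z^1(M,N)$ defines an extension $0\to N\to L_s\to M\to0$, and this identifies $H^1(M,N)$ with $\Ext^1_{\CP}(M,N)$ \cite[Lemma 3.3]{Br}. Put
\[w(M,N)=\dim\HH^0(M,N)-2\dim Z^0(M,N)=2b^1(M,N)-\dim\HH^0(M,N).\]
The twisted Hall product is then
\begin{equation}\label{prod}
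[M][N]=t^{w(M,N)}\sum_{\xi\in H^1(M,N)}[L_\xi]=t^{-\dim\HH^0(M,N)}\sum_{s\in Z^1(M,N)}[L_s].
\end{equation}
The algebra $\DH(A)$ is obtained by inverting the acyclic complexes and setting the central elements $[K_P][K_P^*]$ equal to $1$. The assignment $\hat P\mapsto[K_P]$ extends to units $K_\alpha$, $\alpha\in K(A)$, with
\[K_\alpha[M]=t^{(\alpha,\hat M)}[M]K_\alpha.\]
Let $\T$ be their span. The shift induces an automorphism $*$ of $\DH(A)$, with $K_\alpha^*=K_{-\alpha}$. Call a complex \emph{minimal} if it has no nonzero acyclic summand.

\begin{lemma}\label{basis}
The elements $K_\alpha[N]$, with $\alpha\in K(A)$ and $N$ minimal, form a basis of $\DH(A)$. Each $[L]$ is a positive multiple of one of them, where $N$ is the unique minimal complex with $N\simeq L$.
\end{lemma}

\begin{proof}
By the Krull--Schmidt property each complex is uniquely of the form $K_P\oplus K_Q^*\oplus N$ with $N$ minimal. A homotopy equivalence between minimal complexes is an isomorphism. By \eqref{prod}, the product $[K_P][K_Q^*][N]$ is a power of $t$ times $[K_P\oplus K_Q^*\oplus N]$. Thus, before localization, the minimal complexes form a basis over the subalgebra of acyclic complexes. Localization and reduction replace this subalgebra by the group algebra of $K(A)$.
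\end{proof}

\subsection{The twist}
Define
\begin{equation}\label{theta}
\theta(M,N)=w(M,N)+h^1(M,N)=b^1(M,N)-b^0(M,N)-\langle\hat M,\hat N\rangle.
\end{equation}
The second expression shows that $\theta$ changes sign when either argument is shifted. For a bounded complex of projectives $Y$, let $\pi Y\in\CP$ be obtained by reducing the grading modulo two, and put $Y'=\sum_p(-1)^pp\,\hat Y^p$.

\begin{lemma}\label{twist}
For bounded complexes of projectives $Y$ and $Z$,
\[\theta(\pi Y,\pi Z)=\sum_l(-1)^l(l-1)\dim\Hom(Y,Z[l])+\langle Y',\hat Z\rangle-\langle\hat Y,Z'\rangle.\]
\end{lemma}

\begin{proof}
Let $c_l$, $b_l$ and $h_l$ be the dimensions of the cochains, coboundaries and cohomology of the $\Z$-graded Hom complex. Since $c_l=h_l+b_l+b_{l+1}$, we have
\[\sum(-1)^lb_l=\sum(-1)^ll\,(c_l-h_l).\]
Moreover $\sum(-1)^ll\,c_l=\langle\hat Y,Z'\rangle-\langle Y',\hat Z\rangle$ and $\sum(-1)^lh_l=\langle\hat Y,\hat Z\rangle$. Substitute these in \eqref{theta}.
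\end{proof}

\subsection{Serre relations}
The following calculation is modelled on Ringel's proof of the Serre relations for simple modules. It needs no bound on the global dimension.

\begin{lemma}\label{key}
Suppose that $H^0(M,M)=k$ and $H^1(M,M)=0$, and that the composition $H^1(N,M)\otimes H^1(M,N)\to H^0(M,M)$ is zero. Then
\[S_{m,\psi}([M],[N])=0,\]
where $m=h^1(M,N)+h^1(N,M)$ and $\psi=\theta(N,M)-\theta(M,N)$.
\end{lemma}

\begin{proof}
Put $m_1=h^1(M,N)$, $m_2=h^1(N,M)$ and $\omega=w(M,M)$. By \eqref{prod} we have $[M]^r=t^{\binom r2\omega}[M^{\oplus r}]$. An extension $L_\xi$ of $M^{\oplus r}$ by $N$ is given by a linear map $\xi\colon k^r\to H^1(M,N)$. Consider the exact sequence
\[0\lra\HH(M^{\oplus r},M)\lra\HH(L_\xi,M)\lra\HH(N,M)\lra0.\]
One connecting map takes values in $H^1(M^{\oplus r},M)=0$. The other is composition with $\xi$, and vanishes by hypothesis. Hence
\[H^1(L_\xi,M)=H^1(N,M),\qquad w(L_\xi,M)=r\omega+w(N,M).\]
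An extension of $L_\xi$ by $M^{\oplus s}$ is therefore given by a linear map $\zeta\colon k^s\to H^1(N,M)$.

Suppose that the images $V$ and $V'$ of $\xi$ and $\zeta$ have dimensions $u$ and $u'$. After changing bases in $k^r$ and $k^s$, the middle term becomes $L_{V,V'}\oplus M^{\oplus(r+s-u-u')}$, where $L_{V,V'}$ depends only on $V$ and $V'$. The number of surjections $k^r\to V$ is $g_u(q^r)$, where $g_u(z)=\prod_{l=0}^{u-1}(z-q^l)$. For $r+s=m+1$ we obtain
\begin{multline*}
[M]^r[N][M]^s=t^{\binom{m+1}2\omega+rw(M,N)+sw(N,M)}\\
\times\sum_{V,V'}g_u(q^r)\,g_{u'}(q^s)\,[L_{V,V'}\oplus M^{\oplus(m+1-u-u')}].
\end{multline*}
The contribution of a pair $(V,V')$ to $S_{m,\psi}([M],[N])$ is thus a multiple of
\[\sum_r(-1)^r\qb{m+1}{r}t^{r(m_2-m_1)}g_u(q^r)\,g_{u'}(q^{m+1-r}).\]
The product of the last two factors is a linear combination of the functions $q^{jr}$ with $-m_2\leq j\leq m_1$. The quantum binomial theorem gives
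\[\sum_r(-1)^r\qb{m+1}{r}z^r=\prod_{l=0}^m(1-t^{m-2l}z),\]
and this vanishes at each of the values $z=t^{m_2-m_1+2j}$.
\end{proof}

\subsection{The homomorphism $R$}
Represent each $X_i$ by a bounded complex of projectives, and put $M_i=\pi X_i$. Define
\[\mathsf E_i=t^{\langle X_i',\hat X_i\rangle}K_{-X_i'}[M_i],\qquad\mathsf F_i=\mathsf E_i^*.\]
For modules this is the normalization of \cite{Br,GP,CZ}.

\begin{prop}\label{hom}
There is a homomorphism $R\colon\U_t(X)\to\DH(A)$ with
\begin{equation}\label{defR}
R(E_i)=\frac{\mathsf E_i}{q-1},\qquad R(F_i)=\frac{-t\,\mathsf F_i}{q-1},\qquad R(K_i)=K_{\hat X_i}.
\end{equation}
\end{prop}

\begin{proof}
The first two relations in \eqref{cartan} are clear. For the third, write $M=M_i$, and let $M^{\mathrm{ev}}$ and $M^{\mathrm{odd}}$ be its even and odd terms. The space $H^1(M,M^*)$ is spanned by the identity. The corresponding extension is $K_{M^{\mathrm{odd}}}\oplus K^*_{M^{\mathrm{ev}}}$, whose class in $\DH(A)$ is $K_{-\hat X_i}$. By Lemma \ref{twist},
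\[w(M,M^*)=-\theta(M,M)-1=\langle\hat X_i,X_i'\rangle-\langle X_i',\hat X_i\rangle.\]
The powers of $t$ therefore cancel, and
\[\mathsf E_i\mathsf F_i=[M\oplus M^*]+(q-1)K_{-\hat X_i}.\]
Applying $*$ and subtracting gives the required relation.

For $a=(i,\epsilon)$ let $M_a$ be $M_i$ or $M_i^*$ according as $\epsilon=1$ or $-1$, and put $\lambda_a=-\epsilon X_i'$. Then $R(B_a)$ is a nonzero multiple of $K_{\lambda_a}[M_a]$. Lemma \ref{twist} gives
\begin{equation}\label{skew}
\theta(M_b,M_a)-\theta(M_a,M_b)=\phi_{ab}+(\lambda_a,\hat M_b)-(\lambda_b,\hat M_a)
\end{equation}
when both signs are positive. The formula holds in general, because each term changes sign when $a$ or $b$ is replaced by its bar. Call this number $\psi$. Moving all the $K_\lambda$ to the left shows that $S_{n_{ab},\phi_{ab}}(R(B_a),R(B_b))$ is a unit times $S_{n_{ab},\psi}([M_a],[M_b])$.

Let $b\neq a,\bar a$. Then $h^1(M_a,M_b)+h^1(M_b,M_a)=n_{ab}$, and one of the two summands is zero. So Lemma \ref{key} applies, and \eqref{serre} holds.
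\end{proof}

\section{Twisted complexes}
To compute $R$ on monomials we use twisted complexes. The idea of describing Hall algebras through the Maurer--Cartan equation appears in \cite{KS}.

\subsection{Minimal models}
We use the following standard facts, with the usual sign conventions; see \cite[Chapter I]{Se} or \cite{LH}. The spaces $\Hom^\bullet(X_i,X_j)$ carry a strictly unital minimal $A_\infty$-structure $(m_s)$. There is a strictly unital $A_\infty$-functor $(\Phi_s)$ from it to the dg category of complexes of projectives, inducing the identity on cohomology. We fix such a model. Theorem \ref{second}(a) will show that triviality of products does not depend on the choice. Reducing the grading modulo two and adjoining shifts, we obtain the same structure on the spaces $H^\bullet(M_a,M_b)$.

A \emph{twisted complex} on a word $\ba$ is a family $x=(x_{uv})_{u<v}$, with $x_{uv}\in H^1(M_{a_u},M_{a_v})$, such that
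\begin{equation}\label{MC}
\sum_{s\geq2}m_s(x,\dots,x)=0.
\end{equation}
It defines a complex $L(x)=\bigoplus_uM_{a_u}$ with differential $d+\sum_s\Phi_s(x,\dots,x)$.

For twisted complexes $x$ and $y$ on words $\ba$ and $\mathbf b$, the space
\[\hom(x,y)=\bigoplus_{u,v}H^\bullet(M_{a_u},M_{b_v})\]
has the differential $f\mapsto\sum m(y,\dots,y,f,x,\dots,x)$. The same formula with $\Phi$ in place of $m$ defines a chain map $\hom(x,y)\to\HH(L(x),L(y))$. This map respects the filtrations by position in the words and equals $\Phi_1$ on the graded pieces. It is therefore an injective quasi-isomorphism, and $L$ is fully faithful on homotopy categories. Finally, twisted complexes on the concatenated word $\ba\mathbf b$ correspond bijectively to triples $(x,y,s)$ with $s\in Z^1\hom(x,y)$. Applying $L$ gives the extension of $L(x)$ by $L(y)$ defined by the image of $s$.

\begin{lemma}\label{word}
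For every word $\ba$ of length $r$,
\[[M_{a_1}]\cdots[M_{a_r}]=t^{\sum_{u<v}w(M_{a_u},M_{a_v})}\sum_x[L(x)],\]
where $x$ runs over all twisted complexes on $\ba$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $y$ be a twisted complex on $(a_2,\dots,a_r)$, and consider
\[C=\hom(M_{a_1},y)\ \subset\ D=\HH(M_{a_1},L(y)).\]
The dimension $b^1$ is additive on short exact sequences in which the quotient is acyclic. The complex $D/C$ has a filtration with acyclic pieces $\HH(M_{a_1},M_{a_v})/H^\bullet(M_{a_1},M_{a_v})$. Therefore
\[b^1(D)-b^1(C)=\sum_{v>1}b^1(M_{a_1},M_{a_v}).\]
A class in $H^1(C)=H^1(D)$ has $q^{b^1(C)}$ representatives in $C$ and $q^{b^1(D)}$ in $D$. By \eqref{prod},
\[[M_{a_1}][L(y)]=t^{-\dim D^0+2b^1(D)-2b^1(C)}\sum_{s\in Z^1(C)}[L_s].\]
The exponent equals $\sum_{v>1}w(M_{a_1},M_{a_v})$. Now sum over $y$.
\end{proof}

\subsection{Flat representations}
Identify the arrows $a\to b$ of $\Gamma$ with a basis of $H^1(M_a,M_b)$, for $b\neq\bar a$. A representation of $\Gamma$ on spaces $V_a$ is then an element
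\[x\in\bigoplus_{b\neq\bar a}\Hom(V_a,V_b)\otimes H^1(M_a,M_b).\]
Call it \emph{flat} if it satisfies \eqref{MC}. A flat representation defines a complex $L(x)$, and isomorphic representations define isomorphic complexes.

For a twisted complex $x$ on a word of length $r$, let $x^\circ$ consist of the components $x_{uv}$ with $a_v=\bar a_u$. These are scalars. The twisted complexes with $x^\circ=0$ are exactly the flat elements of $N_\ba$.

Since the collection is directed, killing all morphisms between distinct $X_i$ is a strict $A_\infty$-functor. It sends $x$ to the complex of vector spaces $(k^r,x^\circ)$. Hence the number
\[\ell(x)=\dim H^\bullet(k^r,x^\circ)\]
depends only on the homotopy class of $L(x)$. We have $\ell(x)\leq r$, with equality exactly when $x^\circ=0$.

\begin{lemma}\label{flat}
\begin{itemize}
\item[(i)] If $X$ is full, every $N\in\CP$ is homotopy equivalent to $L(x)$ for some flat representation $x$.
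\item[(ii)] If $X$ has trivial products, then every representation of $\Gamma$ is flat, and $L(x)\simeq L(y)$ if and only if $x\cong y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $N^{(n)}=N$, and let $N^{(i-1)}$ be the cone of the evaluation map
\[H^\bullet(M_i,N^{(i)})\otimes M_i\lra N^{(i)}.\]
Then $H^\bullet(M_j,N^{(i-1)})=0$ for $j\geq i$. Since $X$ is full, $N^{(0)}$ is orthogonal to all projective modules. So it is acyclic, and $N^{(0)}\simeq0$. Up to homotopy, $N^{(i)}$ is an extension of $N^{(i-1)}$ by a sum of copies of $M_i$ and $M_i^*$. By induction it comes from a flat representation supported on the vertices $(j,\pm1)$ with $j\leq i$.

(ii) The first claim is clear. A homotopy equivalence is represented by a closed even element $f\in\hom(x,y)$. Let $f^\circ=(f_a^\circ)_{a\in\I}$ be the part of $f$ made of multiples of identity morphisms. The strict functor above shows that $f^\circ$ is invertible. By triviality of products and strict unitality, the equation saying that $f$ is closed reduces to $f^\circ x=yf^\circ$. So $x\cong y$.
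\end{proof}

\subsection{Leading terms}
Define a linear map $\Lambda\colon\HH(\Gamma)\to\DH(A)$ by sending $[x]$ to $[L(x)]$ if $x$ is flat, and to zero otherwise. Let $D_r$ be the $\T$-span of the elements $[L(x)]$ with $\ell(x)\leq r$. For a word $\ba$ of length $r$, Lemma \ref{word} gives
\begin{equation}\label{lead}
R(B_\ba)\equiv\gamma_\ba\,K_{\lambda_{a_1}+\dots+\lambda_{a_r}}\,\Lambda(s_\ba)\pmod{D_{r-1}},
\end{equation}
where $\gamma_\ba\in\C^\times$. If $\ba$ contains no pair of letters $a,\bar a$, then $x^\circ=0$ always, and \eqref{lead} is an equality.

The scalar $\gamma_\ba$ depends on the order of the letters only through the factor
\[\prod_{u<v}t^{w(M_{a_u},M_{a_v})-(\lambda_{a_v},\hat M_{a_u})}.\]
By \eqref{skew}, replacing adjacent letters $ab$ by $ba$ therefore multiplies it by
\begin{equation}\label{swap}
t^{\phi_{ab}+h^1(M_a,M_b)-h^1(M_b,M_a)}.
\end{equation}

\section{The kernel}

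\subsection{Trivial products}

\begin{prop}\label{inj}
If $X$ has trivial products then $R$ is injective, and the elements of Lemma \ref{span} form a basis of $\U_t(X)$. If $X$ is also full, then $R$ is surjective if and only if $\Gamma$ is a union of Dynkin quivers.
\end{prop}

\begin{proof}
By Lemmas \ref{basis} and \ref{flat}(ii), the elements $[L(x)]$, for classes of representations of total dimension $r$, are linearly independent over $\T$ modulo $D_{r-1}$. The same then holds for the $\Lambda(s_\ba)$ with $\ba\in W$ of length $r$. The classes $\hat X_i$ are linearly independent, since the Euler form is unitriangular on them.

Now take a nontrivial linear combination of the elements of Lemma \ref{span}, whose longest word has length $r$. By \eqref{lead} its image lies in $D_r$ and not in $D_{r-1}$. This proves the first statement.

Suppose that $R$ is onto. By what we have just shown, if $x$ has total dimension $r$ then $[L(x)]$ is the image of a combination whose longest word has length $r$. Comparing leading terms shows that $[x]$ lies in the composition algebra. So $\Gamma$ is Dynkin by Theorem \ref{RG}.

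Conversely, suppose that $\Gamma$ is Dynkin and $X$ is full. The image of $R$ contains $\T$, and the $s_\ba$ span $\HH(\Gamma)$. By Lemma \ref{flat}(i), \eqref{lead} and induction, the image contains every $D_r$, and these exhaust $\DH(A)$.
\end{proof}

\begin{lemma}\label{realize}
Any family of non-negative integers $(h^l_{ij})_{i<j,\,l\in\Z}$, almost all zero, arises from an exceptional collection with trivial products. Consequently the elements of Lemma \ref{span} form a basis of $\U_t(X)$ for every $X$.
\end{lemma}

\begin{proof}
Choose $c$ such that $l+c(j-i)\geq1$ whenever $h^l_{ij}\neq0$. Start with vertices $1,\dots,n$. For each $i,j,l$, join $i$ to $j$ by $h^l_{ij}$ new paths of length $l+c(j-i)$, with new interior vertices. Call these paths arms. Let $A'$ be the path algebra modulo all paths of length two contained in an arm. It has finite global dimension, since its quiver is acyclic.

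For a quadratic monomial algebra, the groups $\Ext^p$ between simple modules have a basis indexed by the paths of length $p$ all of whose subpaths of length two are relations \cite{GZ}. For $1\leq i<j\leq n$, the group $\Ext^p(S_i,S_j)$ thus has a basis indexed by the arms of length $p$ from $i$ to $j$. The collection $(S_i[ci])_{1\leq i\leq n}$ therefore has the required numbers.

The algebra $A'$ is graded by the free abelian group on its arrows, and we may choose the minimal model to be homogeneous. A product of two or more basis elements would have the degree of a concatenation of two or more arms. No nonzero class has such a degree, so the products are trivial.

The last claim follows from Proposition \ref{inj}, because $\U_t(X)$ and $W$ depend only on $q$ and the $h^l_{ij}$.
\end{proof}

\subsection{Nontrivial products}

\begin{prop}\label{noninj}
If $X$ does not have trivial products then $R$ is not injective.
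\end{prop}

\begin{proof}
There are indices $i_0<\dots<i_s$, with $s\geq2$, and homogeneous classes $\xi_u\in\Hom^\bullet(X_{i_{u-1}},X_{i_u})$ on which $m_s$ is nonzero. Choose vertices $a_u=(i_u,\epsilon_u)$ such that each $\xi_u$ lies in $H^1(M_{a_{u-1}},M_{a_u})$. Let $\Gamma'$ be the full subquiver on $a_0,\dots,a_s$. For a path $p$ in $\Gamma'$ of length at least two, write $m(p)$ for the $A_\infty$-product of its arrows. By multilinearity, $m(p)\neq0$ for some path $p$ from $a_0$ to $a_s$.

Let $\Pi$ be the projective representation of $\Gamma'$ at $a_0$, and apply the left side of \eqref{MC} to its generator. The result is $\sum_p\pm\,p\otimes m(p)$, summed over the paths of length at least two starting at $a_0$. These paths are linearly independent in $\Pi$. So $\Pi$ is not flat, and $\Lambda([\Pi])=0$.

By Lemma \ref{proj} we can write $[\Pi]=\sum c_\ba s_\ba$, summed over the words $\ba\in W$ of content $\underline{\dim}\,\Pi$. The element
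\[\sum c_\ba\gamma_\ba^{-1}B_\ba\in\U_t(X)\]
is nonzero by Lemma \ref{realize}. None of these words contains a pair $a,\bar a$, so \eqref{lead} is an equality for each of them. The image of this element is therefore a unit times $\Lambda([\Pi])=0$.
\end{proof}

\begin{lemma}\label{simples}
Let $A=kQ/I$ be as in Theorem \ref{first}. The simple modules have trivial products if and only if $I=0$. The indecomposable projective modules have trivial products if and only if $\rad^2A=0$.
\end{lemma}

\begin{proof}
If $I=0$, the morphisms between distinct simples have degree one, so their products lie in $\Ext^2=0$. Conversely, suppose that the products are trivial. The arrows of $\Gamma$ coming from $\Ext^1$ between positive vertices form a copy of $Q$. Every representation $x$ of this copy is flat. The complex $L(x)$ comes from a $\Z$-graded iterated extension of simple modules, that is, from an $A$-module with the same dimension vector as $x$. By Lemma \ref{flat}(ii), non-isomorphic representations give non-isomorphic modules.

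In each dimension vector there are thus at least as many classes of $A$-modules as of representations of $Q$. Both sets are finite, and the first is contained in the second. So they are equal, and $I=0$.

For the projective modules, $m_2$ is the multiplication of $A$ and the higher products vanish for degree reasons.
\end{proof}

\subsection{The kernel in general}
Let $\varepsilon\colon\DH(A)\to\T$ be the projection which kills the basis elements $K_\alpha[N]$ with $N\neq0$ minimal. By Lemma \ref{word}, $\varepsilon R(B_\ba)$ is a weighted count of the acyclic twisted complexes on $\ba$.

\begin{prop}\label{radical}
The kernel of $R$ consists of the elements $u$ such that $\varepsilon R(uu')=0$ for all $u'\in\U_t(X)$.
\end{prop}

\begin{proof}
One inclusion is clear. For the other, grade $\DH(A)$ by $\deg(K_\alpha[N])=\hat N$. The image of $R$ is a graded subalgebra, stable under $*$ and under complex conjugation of coefficients. The map $\varepsilon$ vanishes in nonzero degrees. It therefore suffices to show that $\varepsilon(y\,\bar y^*)\neq0$ for every nonzero homogeneous element $y=\sum c_{\alpha,N}K_\alpha[N]$. Let $\gamma$ be its degree.

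For minimal $N$ and $N'$, a class in $H^1(N,N'^*)=H^0(N,N')$ has acyclic middle term exactly when it is an isomorphism. That middle term then has class $K_{-\gamma}$, as in the proof of Proposition \ref{hom}. The coefficient of $K_{-\gamma}$ in $\varepsilon(y\,\bar y^*)$ is thus a combination of the numbers $|c_{\alpha,N}|^2$ with positive weights.
\end{proof}

These counts cannot be expressed in terms of the $h^l_{ij}$. Let $Q$ have vertices $1,2,3$, with $a$ arrows $1\to2$ and $b$ arrows $2\to3$. An admissible ideal $I$ is a space of bilinear forms on $k^a\times k^b$. Let $c$ be its dimension, and let $Y\subset\mathbb P^{a-1}\times\mathbb P^{b-1}$ be its zero locus. The algebra $A=kQ/I$ has global dimension at most two, and $\U_t(A)$ depends only on $q,a,b,c$.

\begin{prop}\label{points}
The element
\[u=E_1E_2E_3-t^{-a}E_2E_1E_3-t^{-b}E_1E_3E_2+t^{c-a-b}E_3E_2E_1\]
lies in the kernel of $R$ if and only if $Y(k)$ is empty.
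\end{prop}

\begin{proof}
We have $\phi_{12}=\phi_{23}=0$ and $\phi_{13}=-c$. By \eqref{lead} and \eqref{swap}, $R(u)$ is a unit times
\[\Lambda(s_{123}-s_{213}-s_{132}+s_{321}).\]
A representation of dimension vector $(1,1,1)$ is a pair $(v,v')\in k^a\times k^b$, and the argument of $\Lambda$ is the sum over the pairs with $v\neq0$ and $v'\neq0$. Such a pair is flat when the Yoneda product of $v$ and $v'$ in $\Ext^2(S_1,S_3)=I^*$ vanishes, that is, when it defines a point of $Y$. By Lemma \ref{basis}, a non-empty sum of classes $[L]$ is nonzero.
\end{proof}

Every projective variety occurs as $Y$: re-embed it so that it is cut out by quadrics, and add the equations of the diagonal. In particular, for $a=b=c=2$ we can take $Y$ to be two rational points of the diagonal, or two conjugate ones. The resulting algebras become isomorphic over $\F_{q^2}$, but their kernels differ.

\section{The image}
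In this section $X$ is full. The classes $\hat X_i$ then form a basis of $K(A)$, so the image of $R$ is the subalgebra generated by $\T$ and the $[M_a]$. It is stable under $*$. By Lemma \ref{basis}, whether it contains $[N]$ depends only on the homotopy class of $N$.

We use standard facts on Dynkin and Euclidean quivers; see \cite{Ha}. In the Dynkin case, the indecomposable objects of the derived category are exceptional, their classes are precisely the roots, and each is an Auslander--Reiten translate of an injective module. For two such objects, $\Hom^\bullet$ is concentrated in one degree. The last property also holds for indecomposable preprojective modules over a Euclidean quiver.

\subsection{The Dynkin case}
Mutations were studied in hereditary double Hall algebras in \cite{RZ}. We need only the simplest case.

\begin{prop}\label{onto}
If $A$ is derived Dynkin then $R$ is surjective.
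\end{prop}

\begin{proof}
Fix an equivalence $\Db(A)\cong\Db(k\Delta)$ with $\Delta$ Dynkin. For an exceptional pair $(Y,Z)$ the roots $\hat Y$ and $\hat Z$ are not proportional, so
\[\dim\Hom^\bullet(Y,Z)=|(\hat Y,\hat Z)|\leq1.\]
A mutation of the pair thus either transposes it or, up to shift, replaces one member by the cone of the unique morphism. In the second case put $M=\pi Y$, and let $N$ be $\pi Z$ or its shift, chosen so that $H^1(M,N)=k$. Then
\[[M][N]=t^{w(M,N)}\big([M\oplus N]+(q-1)[L]\big),\qquad[N][M]=t^{w(N,M)}[M\oplus N],\]
where $L$ represents the cone, up to shift. So the image of $R$ contains the image of the corresponding map for any collection obtained from $X$ by mutations and shifts.

Mutations and shifts act transitively on the full exceptional collections in $\Db(k\Delta)$, by the theorem of Crawley-Boevey and Ringel \cite{Ri2}. We may therefore assume that $X$ corresponds to the simple $k\Delta$-modules. Then the products are trivial for degree reasons, $\Gamma=\Delta\sqcup\Delta$, and Proposition \ref{inj} applies.
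\end{proof}

\subsection{Exceptional pairs}

\begin{lemma}\label{roots}
An irreducible root system is not contained in the union of two hyperplanes.
\end{lemma}

\begin{proof}
Let $V$ be the span of the roots outside a hyperplane $H$. Suppose that a root $\beta\in H$ is not orthogonal to some root $\gamma\notin H$. Then $s_\beta\gamma\notin H$, and so $\beta\in V$. Thus every root lies in $V$ or is orthogonal to it. By irreducibility $V$ is the whole space, so it lies in no second hyperplane.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $\mathcal D\subset\Db(A)$ be generated by an exceptional collection. Suppose that $\dim\Hom^\bullet(Y,Z)\leq1$ for every exceptional pair $(Y,Z)$ in $\mathcal D$. Then $\mathcal D\cong\Db(k\Delta)$, where $\Delta$ is a union of Dynkin quivers.
\end{lemma}

\begin{proof}
We use induction on the length of the collection. Let $Z$ be its last object, and let $\mathcal B\cong\Db(k\Delta')$ be generated by the others. The functor $\Hom^\bullet(-,Z)$ on $\mathcal B$ is represented by an object $G\in\mathcal B$. For every indecomposable $Y\in\mathcal B$ the pair $(Y,Z)$ is exceptional, so $\dim\Hom^\bullet(Y,G)\leq1$.

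Suppose that $G$ had a summand $G_1\oplus G_2$ with $G_1$ and $G_2$ indecomposable and belonging to the same component of $\Delta'$. The Euler form is nondegenerate, so Lemma \ref{roots} would give an indecomposable $Y$ with $\langle\hat Y,\hat G_1\rangle\neq0$ and $\langle\hat Y,\hat G_2\rangle\neq0$. This is impossible. Hence $G$ has at most one indecomposable summand in each component. After applying a power of the translation on each component, we may assume that these summands are injective modules.

Consider the exceptional collection formed by the simple $k\Delta'$-modules and $Z[-1]$. All morphisms between distinct members have degree one. The resulting quiver $\Delta$ is obtained from $\Delta'$ by adding a vertex, joined by at most one arrow to each component. For degree reasons this collection has the same minimal model as the simple $k\Delta$-modules, so $\mathcal D\cong\Db(k\Delta)$.

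If the forest $\Delta$ is not Dynkin, it has a full Euclidean subquiver, whose derived category embeds in $\mathcal D$. Let $\delta$ be the null root of this subquiver, and let $P$ be its projective module at a vertex where $\delta$ equals one. Then $\langle\hat P,\delta\rangle=1=-\langle\delta,\hat P\rangle$, so the real root $\hat P+\delta$ is the class of an indecomposable preprojective module $P'$. We have $\langle\hat P',\hat P\rangle=0$ and $\langle\hat P,\hat P'\rangle=2$. Thus $(P,P')$ is an exceptional pair violating the hypothesis.
\end{proof}

\subsection{Field extensions}

\begin{prop}\label{galois}
Let $k'$ be a proper finite extension of $k$. If the map $R'$ associated to the collection $X\otimes k'$ over $A'=A\otimes k'$ is surjective, then $A$ is derived Dynkin.
\end{prop}

\begin{proof}
Let $\sigma$ generate the Galois group. Twisting by $\sigma$ is an exact autoequivalence of the category of $A'$-modules, so it induces an automorphism of $\DH(A')$. This fixes the generators \eqref{defR}, which are defined over $k$. Since $R'$ is onto, it is the identity. Hence $L^\sigma\simeq L$ for every $\Z_2$-graded complex $L$ of projective $A'$-modules.

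Suppose that $A$ is not derived Dynkin. By Lemma \ref{dichotomy} there is an exceptional pair $(Y,Z)$ in $\Db(A)$ with $\dim\Hom^\bullet(Y,Z)\geq2$. A collection of length two automatically has trivial products. The quiver $\Gamma$ of this pair contains two parallel arrows or an unoriented cycle of length four.

For $\mu\in k'^\times$ let $x_\mu$ be the following representation over $k'$. It has a line at each vertex of this cycle or pair of arrows. One of these arrows acts by $\mu$ and the rest by $1$, and all other spaces and arrows are zero. The $x_\mu$ are pairwise non-isomorphic. The minimal model of the pair is defined over $k$, so $L(x_\mu)^\sigma\cong L(x_{\sigma(\mu)})$. For $\mu\notin k$ this contradicts Lemma \ref{flat}(ii).
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{second}]
The map $R$ exists by Proposition \ref{hom}. Part (a) follows from Propositions \ref{inj} and \ref{noninj}, and part (b) from Propositions \ref{onto} and \ref{galois}. These also give the ``if'' half of (c).

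Conversely, suppose that $R$ is an isomorphism. The products are trivial by (a), and so $\Gamma$ is Dynkin by Proposition \ref{inj}. Both properties persist over any finite extension of $k$, so by the same proposition the map remains surjective there. Proposition \ref{galois} now shows that $A$ is derived Dynkin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Number the vertices of $Q$ so that the arrows increase the index. The simple modules then form a full exceptional collection. Apply Theorem \ref{second} and Lemma \ref{simples}. When $I=0$ the formulae \eqref{defR} are those of \cite{Br}.
\end{proof}

\end{document}
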